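\documentclass[12pt]{amsart}

\usepackage[textheight=235mm, textwidth=165mm, centering]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\rd}{\partial}
\newcommand{\rdb}{\overline{\partial}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\codim}{codim}
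\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Goodness of $L^2$-metrics]
{Mumford goodness of $L^2$-metrics on twisted direct images over higher-dimensional bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L^2$-metrics on the higher direct images of the relative canonical bundle twisted by a Nakano semi-positive vector bundle.
For weakly semi-stable K\"ahler morphisms over a base of any dimension, we prove that these metrics are good in the sense of Mumford.
In particular, their curvature has Poincar\'e growth.
As an application, we determine the asymptotic behavior of the analytic torsion in semi-stable degenerations with several parameters.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the boundary behavior of $L^2$-metrics on direct images of adjoint bundles.
We ask whether their connection and curvature are controlled by the Poincar\'e metric when the base has dimension greater than one.
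The following theorem answers this question.

\begin{thm}\label{mt}
Let $f:X\to Y$ be a weakly semi-stable morphism with connected fibers from a K\"ahler space $(X,\omega)$ onto a complex manifold, and let $B\subset Y$ be the boundary divisor.
Assume that the toroidal structures are strict, or that $X$ has only quotient singularities.
Let $(M,h)$ be a Hermitian holomorphic vector bundle on $X$ which is Nakano semi-positive on $X_{reg}$.
Then, for every $q\ge 0$, the $L^2$-metric $g$ on the locally free sheaf
$$
E^q=R^qf_*(K_{X/Y}\ot M)
$$
is good along $B$ in the sense of Mumford.
Moreover, the following hold.
\begin{itemize}
\item[(i)]
Locally on $Y$, there is a constant $C$ such that
$0\le g(\Theta_g(\xi,\ol\xi)e,e)\le C|\xi|_P^2|e|_g^2$
outside $B$, where $|\cdot|_P$ is the Poincar\'e metric.
\item[(ii)]
Every polynomial in the Chern forms of $g$ is locally integrable on $Y$. It defines a closed current, which represents the same polynomial in the Chern classes of $E^q$.
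\item[(iii)]
For an admissible chart and a local frame of $E^q$, there is a real polynomial $P_q$ such that $\det g=(1+o(1))P_q(L_1,\ldots,L_k)$ as $t\to0$ in an arbitrary manner.
\end{itemize}
\end{thm}

Here $g$ is defined over $Y\sm B$ by the $L^2$-norms of harmonic representatives on the fibers.
The local freeness of $E^q$ is a theorem of Fujino and Takayama \cite{FT}.
Let us explain the remaining terminology.

\begin{dfn}[{\cite[\S 1]{Mu}}]\label{good}
Let $B$ be a normal crossing divisor on an $m$-dimensional manifold $Y$.
An {\it admissible chart} is a small polydisc $(\Delta,t)$ in $Y$ on which $B=\{t_1\cdots t_k=0\}$.
We put
$$
L_j=-\log|t_j|^2,\quad \xi_j=L_jt_j\frac{\rd}{\rd t_j}\quad (j\le k),
\qquad \xi_j=\frac{\rd}{\rd t_j}\quad (j>k).
$$
The {\it Poincar\'e metric} is the metric for which the $\xi_j$ are orthonormal.
A form on $Y\sm B$ has {\it Poincar\'e growth} if its values on the fields $\xi_j,\ol\xi_j$ are bounded near the center of every admissible chart.

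Let $E$ be a vector bundle on $Y$ with a Hermitian metric over $Y\sm B$, and let $H$ be its matrix in a local holomorphic frame of $E$.
The metric is {\it good} if the entries of $H$ and $H^{-1}$ are bounded by a polynomial in $L_1,\ldots,L_k$, and the entries of $\theta=H^{-1}\rd H$ and $d\theta$ have Poincar\'e growth.
\end{dfn}

When $M$ is trivial, $E^q$ is a Hodge bundle.
In that case (i) follows from the Schwarz lemma for period maps, and the norm estimates and the Chern--Weil theory are due to Cattani--Kaplan--Schmid \cite{CKS} and Koll\'ar \cite{Ko}.
These arguments depend on the Gauss--Manin connection, which is not available for a general $M$.

For a Nakano semi-positive $M$, the curvature of $g$ is semi-positive by Berndtsson \cite{Be} and Mourougane--Takayama \cite{MT1}, and the extension of $g$ across $B$ is studied in \cite{MT2}.
Yoshikawa \cite{Y2} proved the Poincar\'e growth of the curvature for one-parameter degenerations, using Barlet's expansion of fiber integrals \cite{Ba}.
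Over higher-dimensional bases, Takayama \cite{Ty} obtained asymptotic expansions of fiber integrals, and Fujino--Takayama \cite[Theorem 5.3]{FT} proved that $g$ grows at most logarithmically when $q=0$.
The latter gives the first condition in \ref{good}.
To our knowledge, the conditions on the derivatives of $g$, and the bound (i), have remained open for $\dim Y\ge2$, even when $q=0$ and $M$ is a positive line bundle.

Some toroidal hypothesis is necessary.
In \ref{example}, we show that (i) can fail for a flat morphism of manifolds all of whose fibers have simple normal crossings.
For an arbitrary projective fiber space, we obtain goodness after an alteration.

\begin{cor}\label{alt}
Let $f:X\to Y$ be a surjective morphism of projective manifolds with connected fibers.
Fix a K\"ahler form on $X$ and a Nakano semi-positive bundle $(M,h)$.
Then there are a generically finite surjection $\nu:Y'\to Y$ from a projective manifold and a normal crossing divisor $B'\subset Y'$ with the following property.
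For every $q$, the pull-back of $R^qf_*(K_{X/Y}\ot M)$ with its $L^2$-metric agrees, on a dense Zariski open set, with a vector bundle on $Y'$ whose metric is good along $B'$.
\end{cor}

Our second application is to the Ray--Singer analytic torsion $\tau$.
Its degeneration was studied by Bismut--Bost \cite{BB} for families of curves, and by Yoshikawa \cite{Y1}, \cite{Y3} for one-parameter families.
The next theorem allows both the base and the fibers to have arbitrary dimension.
We state it for $M^*$; by Serre duality, this is equivalent to a statement for $K_{X_t}\ot M$.

\begin{thm}\label{torsion}
Suppose in \ref{mt} that $X$ and $Y$ are projective manifolds, and put $n=\dim X-\dim Y$.
On an admissible chart, there are $a_1,\ldots,a_k\in\BQ$ and $c\in\BR$ such that, as $t\to0$,
$$
\log\tau(X_t,M^*)=\sum_{j=1}^k a_j\log|t_j|^2+\sum_{q=0}^n(-1)^{n-q}\log P_q(L_1,\ldots,L_k)+c+o(1).
$$
\end{thm}

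Let us comment on the proof of \ref{mt}.
The entries of $g$ are polynomials in $L_1,\ldots,L_k$ with differentiable coefficients.
In several variables, this alone does not bound the curvature, since $|t_1|^2L_2$ can have any size.
For example, the function $H=1+|t_1|^2L_2$ satisfies
$$
\frac{\rd^2\log H}{\rd t_1\rd\ol t_1}=\frac1{4|t_1|^2}\quad\text{where } |t_1|^2L_2=1,
$$
which violates Poincar\'e growth.
The trouble is that the order of growth of $H$ jumps along the boundary.
We show that semi-positivity of the curvature prevents such jumps: the filtrations by order of growth consist of holomorphic subbundles on each closed stratum of $B$.
We can then remove the variables $t_j$ from the coefficients one at a time, starting with the smallest.
The division into sectors and the successive approximation are modeled on \cite{CKS}, with the maximum principle taking the place of the monodromy weight filtrations.

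The paper is arranged as follows.
In \S 2, we express $g$ in terms of holomorphic relative forms.
In \S 3, we compute fiber integrals in monomial charts.
In \S 4, we prove a general criterion for goodness, and in \S 5 we deduce \ref{mt} and \ref{alt} from it.
The analytic torsion is treated in \S 6.

Throughout, $\BN=\{0,1,2,\ldots\}$, and psh means plurisubharmonic.

\section{Weak semi-stability and $L^2$-metrics}

Following \cite{AK}, a proper morphism $f:X\to Y$ onto a manifold is {\it weakly semi-stable} if it is equi-dimensional, has reduced fibers, and is toroidal for toroidal structures $U_X\subset X$ and $U_Y\subset Y$ with $U_X=f^{-1}(U_Y)$.
Then $X$ has rational Gorenstein singularities, $B=Y\sm U_Y$ is a normal crossing divisor, and $f$ is smooth over $U_Y$.
We write $m=\dim Y$ and $n=\dim X-m$.

\begin{dfn}\label{monomial}
Choose disjoint non-empty subsets $I_1,\ldots,I_m$ of $\{1,\ldots,n+m\}$, called {\it blocks}, such that $I_j$ has one element for $j>k$.
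The associated {\it monomial map} is
$$
p:\BC^{n+m}\to\BC^m,\qquad t_j=\prod_{i\in I_j}x_i .
$$
\end{dfn}

We use the following facts.

\begin{prop}[{\cite[Lemma 2.4, Theorem 2.7, and \S 5]{FT}}]\label{ft}
In the setting of \ref{mt}, all the sheaves $E^q$ are locally free.
Over a small admissible chart $\Delta$, there is a modification of $X$, isomorphic over $\Delta\sm B$, which is K\"ahler, is weakly semi-stable over $\Delta$, and has only quotient singularities.
On this model, every point of the central fiber has a neighborhood $U/G$, where $U\subset\BC^{n+m}$ is open, $G$ is finite, and $U\to\Delta$ is the restriction of a monomial map.
\end{prop}

The same coordinates $t$ can be used for all these neighborhoods.
Indeed, a unit factor in $t_j$ with $j\le k$ can be absorbed into one variable of the block $I_j$, and the $t_j$ with $j>k$ can be taken among the coordinates on $U$.

For the rest of this section, we let $Y=\Delta$, and we replace $X$ with the model in \ref{ft}.
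Take a projective resolution $\wt X\to X$ which is isomorphic over $X_{reg}$.
We write $\wt f:\wt X\to\Delta$ for the induced map, and keep the letter $M$ for pull-backs of $M$.
Since the singularities are rational, the Grauert--Riemenschneider theorem shows that $E^q$ is the same on all these models.
After shrinking $\Delta$, we fix a K\"ahler form $\wt\omega$ on $\wt X$.
Let $\wt g$ be the corresponding $L^2$-metric, and let $D'$ be the $(1,0)$-part of the Chern connection of $M$.

\begin{prop}\label{known}
{\rm (1) (\cite[Theorems 4.3 and 5.2]{Tk}; see also \cite[\S 4]{MT1})}
After adding to $\wt\omega$ the pull-back of a suitable K\"ahler form on $\Delta$, every class in $H^q(\wt X,K_{\wt X}\ot M)$ has a representative $\wt\omega^q\wedge\sigma$. Here $\sigma$ is a holomorphic $M$-valued $(n+m-q)$-form with $D'\sigma=0$ and $\sigma\wedge dt_j=0$ for all $j$.

{\rm (2) (\cite{Be}, \cite[Theorem 1.1]{MT1})}
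The metric $\wt g$ is Nakano semi-positive on $\Delta\sm B$.
\end{prop}

Fix a frame $e_1,\ldots,e_r$ of $E^q$ on $\Delta$, and trivialize $K_\Delta$ by $dt=dt_1\wedge\cdots\wedge dt_m$.
Let $\sigma_i$ be the form attached to $e_i$ by \ref{known}.
Wherever $f$ is smooth, we can write
\begin{equation}\label{vi}
\sigma_i=v_i\wedge dt
\end{equation}
with a holomorphic relative $M$-valued $(n-q)$-form $v_i$.
For $t\notin B$ and $e=\sum c_ie_i(t)$, put $v_e=\sum c_iv_i|_{X_t}$.
Then $\rdb v_e=D'v_e=0$, and $e$ is the class of $\wt\omega^q\wedge v_e$ in $E^q_t=H^q(X_t,K_{X_t}\ot M)$.

The next lemma shows that the choice of the K\"ahler form does not matter for \ref{mt}.
We denote by $\{\cdot,\cdot\}$ the sesquilinear pairing of $M$-valued forms given by $h$, and we ignore positive constant factors in $L^2$-metrics.

\begin{lem}\label{change}
Let $\omega$ be any K\"ahler form on $f^{-1}(\Delta\sm B)$, and let $g$ be its $L^2$-metric.
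Put
\begin{equation}\label{Hdef}
H_\omega(e,e')=\ai^{(n-q)^2}\int_{X_t}\omega^q\wedge\{v_e,v_{e'}\}.
\end{equation}
Then $\wt g$, $g$ and $H_\omega$ have the same Chern connection.
They are uniformly equivalent on $\Delta\sm B$, and their determinants differ by constant factors.
\end{lem}

\begin{proof}
For the metric $\omega|_{X_t}$, the Hodge star of $\omega^q\wedge v_e$ is a constant multiple of $v_e$.
Since $\rdb v_e=D'v_e=0$, the form $\omega^q\wedge v_e$ is harmonic, and its squared norm is $H_\omega(e,e)$.
In particular, $H_{\wt\omega}=\wt g$.

Define an endomorphism $T$ of $E^q|_{\Delta\sm B}$ by $Te=[\omega^q\wedge v_e]$.
It is holomorphic, because $\omega^q\wedge\sigma_i$ is $\rdb$-closed on the total space.
The form $\omega^q\wedge v_e-\wt\omega^q\wedge v_{Te}$ is $\rdb$-exact on $X_t$.
As $D'v_{e'}=0$, Stokes' theorem gives $H_\omega(e,e')=\wt g(Te,e')$.
Thus $T$ is positive and self-adjoint for $\wt g$.
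A holomorphic self-adjoint endomorphism is parallel, and so its eigenvalues are constant.
Finally, $g(Te,Te')=H_\omega(e,e')$, that is, $g(e,e')=\wt g(T^{-1}e,e')$.
All the assertions follow.
\end{proof}

\begin{lem}\label{lower}
Near $0$, the matrix of $\wt g$ in the frame $(e_i)$ is bounded below by a positive constant.
\end{lem}

\begin{proof}
Since all the $E^q$ are locally free, relative duality \cite{RRV} gives $(E^q)^*\cong R^{n-q}\wt f_*M^*$, compatibly with Serre duality on the smooth fibers.
Represent the dual frame by smooth $\rdb$-closed $M^*$-valued $(0,n-q)$-forms $\psi_i$ on $\wt X$.
They are bounded near the compact set $\wt f^{-1}(0)$, and the smooth fibers have constant volume.
Hence the norms $\|\psi_i\|_{L^2(X_t)}$ are bounded near $0$.
By the Cauchy--Schwarz inequality, the dual frame has bounded norm for the dual metric.
\end{proof}

\section{Fiber integrals in monomial charts}

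Expansions of the kind considered here go back to \cite{Ba}; see \cite{Ty} for several variables.
We need to know which coefficients vanish and which are positive, so we give proofs.

\begin{notation}\label{ring}
Let $\Delta$ be an admissible chart, and put $I=\{1,\ldots,k\}$.
For $J\subset I$, we write $t=(t_J,t')$, and set
$$
\Delta_J=\{t\in\Delta\mid t_J=0\},\qquad
\Delta_J^\circ=\{t\in\Delta_J\mid t_j\ne0 \text{ for } j\in I\sm J\}.
$$
We use $t'$ as coordinates on $\Delta_J$.
For $\alpha\in\BN^J$, put $L^\alpha=\prod_{j\in J}L_j^{\alpha_j}$.

Let $\CA$ be the ring of functions on $\Delta\sm B$ which, for every $N$, can be written as a polynomial in $L_1,\ldots,L_k$ with coefficients in $C^N(\Delta)$.
For $F\in\CA$ and $j\in I$, let $\rho_jF$ be obtained by setting $t_j=0$ in the coefficients, leaving $L_j$ unchanged.
This is well defined: when the other variables are fixed, $\rho_jF$ is the unique polynomial in $L_j$ such that $F-\rho_jF\to0$ as $t_j\to0$.
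The $\rho_j$ are commuting ring endomorphisms of $\CA$.
We put $\rho_J=\prod_{j\in J}\rho_j$.
Thus
$$
\rho_JF=\sum_{\alpha\in\BN^J}F_\alpha(t')L^\alpha
$$
is a finite sum, in which the $F_\alpha\in\CA$ are independent of $t_J$.
\end{notation}

Let $p$ be a monomial map.
For $\phi\in C_c^\infty(\BC^{n+m})$ and $t\notin B$, put
$$
(p_*\phi)(t)=\int_{p^{-1}(t)}\phi\,\Big|\frac{dx}{dt}\Big|^2 .
$$
We normalize it to be the density, with respect to Lebesgue measure, of the push-forward of $\phi$ times Lebesgue measure.

\begin{lem}\label{expansion}
We have $p_*\phi\in\CA$.
\end{lem}

\begin{proof}
After rescaling, we may assume that $\phi$ is supported in the unit polydisc.
We integrate out the variables that lie in no block, and then multiply the variables of each block together one at a time.
Write $L(x)=-\log|x|^2$, and let $dA$ be the area form.
It suffices to show the following: given $N$ and $b$, if $\phi(x,y,z)$ is sufficiently differentiable, then
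$$
F(t,z)=\int_{|t|\le|x|\le1}\phi(x,t/x,z)L(x)^b\,\frac{dA(x)}{|x|^2}
$$
is a polynomial in $L(t)$ whose coefficients are $C^N$ in $(t,z)$.
Here $z$ stands for the remaining variables.

Put $K=N+2$, and write $x^\mu=x^{\mu_1}\ol x^{\mu_2}$ for $\mu\in\BN^2$.
Taylor's formula in $x$ and in $y$ gives
$$
\phi=\sum_{|\mu|,|\nu|<K}c_{\mu\nu}(z)x^\mu y^\nu
+\sum_{|\nu|<K}\phi_\nu(x,z)y^\nu+\sum_{|\mu|<K}\psi_\mu(y,z)x^\mu+\chi,
$$
with $\phi_\nu=O(|x|^K)$, $\psi_\mu=O(|y|^K)$ and $\chi=O(|xy|^K)$.
These bounds persist under up to $N$ derivatives by $x\rd_x$, $y\rd_y$, their conjugates, and $\rd_z$.

In polar coordinates, we see that $x^\mu y^\nu$ contributes $t^\mu Q_1(L(t))+t^\nu Q_2(L(t))$ to $F$, with polynomials $Q_1,Q_2$.
The term $\phi_\nu y^\nu$ contributes
$$
t^\nu\int_{|x|\le1}\phi_\nu(x,z)x^{-\nu}L(x)^b\frac{dA(x)}{|x|^2}
-\int_{|w|\le1}\phi_\nu(tw,z)w^{-\nu}L(tw)^b\frac{dA(w)}{|w|^2}.
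$$
Both integrals converge because $|\nu|<K$.
The first summand has the required form.
The second is $O(|t|^{N+1})$, together with its derivatives of order at most $N$ by $t\rd_t$, $\ol t\rd_{\ol t}$ and $\rd_z$.
It is therefore $C^N$.
The same estimate holds for the contribution of $\chi$.
For $\psi_\mu x^\mu$, we exchange $x$ and $y$, using $L(x)=L(t)-L(y)$.
\end{proof}

For $\alpha\in\BN^J$, let $Z^J_\alpha\subset\BC^{n+m}$ be the set of points at which, for every $j\in J$, at least $\alpha_j+1$ variables of the block $I_j$ vanish.
It is a union of coordinate subspaces, and it is empty unless $\alpha\in\{0,\ldots,n\}^J$.
For $t'\in\Delta_J$, we put $Z_\alpha^J(t')=Z^J_\alpha\cap p^{-1}(0,t')$.

\begin{lem}\label{coeff}
Let $t'\in\Delta_J^\circ$, and let $F_\alpha(t')$ be the coefficient of $L^\alpha$ in $\rho_J(p_*\phi)$.

{\rm (1)} If $\phi$ vanishes on $Z^J_\alpha(t')$, then $F_\alpha(t')=0$.

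{\rm (2)} Suppose that $\phi\ge0$, and that $\phi$ vanishes on $Z^J_{\alpha+\gamma}(t')$ for all $\gamma\in\BN^J\sm\{0\}$, but not identically on $Z_\alpha^J(t')$.
Then $F_\alpha(t')>0$.
\end{lem}

\begin{proof}
Since $t'\in\Delta_J^\circ$, the components of $p$ indexed outside $J$ form a submersion over $t'$.
We integrate along its fiber.
The result is a smooth compactly supported function of the variables in the blocks $I_j$, $j\in J$, and it inherits the hypotheses.
So we may assume that there are no other variables.
For $\mathrm{Re}\,s_j>0$, we then have
\begin{equation}\label{mellin}
\int (p_*\phi)\prod_{j\in J}|t_j|^{2s_j-2}=\int\phi\prod_{j\in J}\prod_{i\in I_j}|x_i|^{2s_j-2}.
\end{equation}
As a distribution on $\BC$, we have $|x|^{2s-2}=\pi s^{-1}\delta_0+T_s$, where
$$
T_s(\psi)=\int\big(\psi(x)-\psi(0)1_{|x|<1}\big)|x|^{2s-2}dA(x)
$$
is holomorphic near $s=0$.
We compare the coefficients of $\prod s_j^{-\alpha_j-1}$ in \eqref{mellin}.

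On the left, we use \ref{expansion} and the identity $L_j|t_j|^{2s_j}=-\rd_{s_j}|t_j|^{2s_j}$.
The coefficient is $\pi^{|J|}\alpha!\,F_\alpha(t')$.
On the right, every contributing term has at least $\alpha_j+1$ factors $\delta_0$ in each block $I_j$.
This proves (1).

In the situation of (2), the terms with more factors $\delta_0$ vanish.
Each remaining term is a positive multiple of $\int_Z\phi\prod|x_i|^{-2}$, where $Z$ is a component of $Z_\alpha^J$ and the product runs over the coordinates of $Z$.
This is an ordinary convergent integral, since $\phi|_Z$ vanishes on all coordinate hyperplanes of $Z$.
The sum of these integrals is positive.
\end{proof}

\section{Semi-positive metrics given by fiber integrals}

We now prove a local criterion for goodness, which involves no K\"ahler hypothesis.
The following setting is kept throughout the section.

\begin{notation}\label{setting}
We are given finitely many monomial maps $p_\kappa$.
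For each $\kappa$, we are given a smooth compactly supported function $\Phi_\kappa$ on $\BC^{n+m}$, whose values are positive semi-definite Hermitian $r\times r$ matrices.
We put
$$
H=\sum_\kappa(p_\kappa)_*\Phi_\kappa,
$$
and assume the following on $\Delta\sm B$.
\begin{itemize}
\item[(a)] $H\ge c$ for a constant $c>0$.
\item[(b)] The metric $|e|^2=e^*He$ on the trivial bundle is Griffiths semi-positive.
\end{itemize}
In particular, $-\log\det H$ is psh and bounded above, so it extends to a psh function on $\Delta$.
We work on the disjoint union of the sources of the $p_\kappa$, and drop the index $\kappa$.
\end{notation}

\begin{thm}\label{criterion}
After shrinking $\Delta$, the entries of $\theta=H^{-1}\rd H$ and $d\theta$ are bounded for the Poincar\'e metric.
Moreover, $\det H=(1+o(1))P(L_1,\ldots,L_k)$ as $t\to0$, for a real polynomial $P$.
\end{thm}

We first study the order of growth of $H$ along $\Delta_J$.
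Fix $J\subset I$ and positive numbers $\lambda=(\lambda_j)_{j\in J}$ which are linearly independent over $\BQ$.
For $R>1$, let $t_J(R)$ be the point with positive coordinates such that $L_j=R^{\lambda_j}$.
For $t'\in\Delta_J$ and $s\in\BR$, define
$$
W_s(t')=\{e\in\BC^r\mid \Phi e=0 \text{ on } Z^J_\alpha(t') \text{ whenever } \lambda\cdot\alpha>s\}.
$$
This is an increasing filtration of $\BC^r$, which can jump only at the numbers $\lambda\cdot\alpha$ with $\alpha\in\{0,\ldots,n\}^J$.

Let $t'\in\Delta_J$, and let $J_0\supset J$ be the set with $t'\in\Delta^\circ_{J_0}$.
Given $\ep>0$, let $t'_R$ be obtained from $t'$ by replacing the coordinates $t_j=0$, $j\in J_0\sm J$, with the positive numbers for which $L_j=R^\ep$.
At the point $(t_J(R),t'_R)$, the difference $H-\rho_{J_0}H$ decreases faster than any power of $R$.
Also, $Z^{J_0}_\gamma\subset Z^J_\alpha$ if $\alpha$ is the $J$-part of $\gamma$.
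Hence \ref{coeff}\,(1) gives
\begin{equation}\label{growth}
H(t_J(R),t'_R)\,e=O(R^{s+kn\ep})\qquad\text{for } e\in W_s(t').
\end{equation}
By (a), it follows that $W_s(t')=0$ for $s<0$.

We call a basis $e_1,\ldots,e_r$ {\it adapted} if every $W_s(t')$ is spanned by an initial segment of it.
Let $\beta_i\in\BN^J$ be the exponent such that $e_i$ enters the filtration at $s=\lambda\cdot\beta_i$.
We put
$$
D=\diag(L^{\beta_1},\ldots,L^{\beta_r}),\qquad \beta=\beta(t')=\beta_1+\cdots+\beta_r .
$$

\begin{lem}\label{leading}
Let $t'\in\Delta_J^\circ$, and write the matrices in an adapted basis.

{\rm (1)} The $i$-th row and the $i$-th column of $\rho_JH$ contain only monomials $L^\alpha$ with $\lambda\cdot\alpha\le\lambda\cdot\beta_i$.

{\rm (2)} As $R\to\infty$, the matrix $D^{-1/2}HD^{-1/2}$ at $(t_J(R),t')$ converges to a positive definite matrix.
In particular, the coefficient of $L^\beta$ in $\det\rho_JH$ is positive.
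\end{lem}

\begin{proof}
Assertion (1) is \ref{coeff}\,(1).
It shows that the limit in (2) exists and is block diagonal, with one block for each value $\alpha$ of the $\beta_i$.
That block is the coefficient of $L^\alpha$ in $\rho_JH$, restricted to the span of the $e_i$ with $\beta_i=\alpha$.
Let $e\ne0$ be in this span.
The function $e^*\Phi e\ge0$ vanishes on $Z^J_\gamma(t')$ whenever $\lambda\cdot\gamma>\lambda\cdot\alpha$.
It does not vanish identically on $Z^J_\alpha(t')$, because $\Phi$ is semi-definite and $e$ does not lie in a smaller step of the filtration.
So the block is positive definite by \ref{coeff}\,(2).
The last assertion follows because distinct monomials grow at distinct rates along $t_J(R)$.
\end{proof}

The next lemma is the main point of the section.
Note that it holds on the closed stratum.

\begin{lem}\label{subbundle}
For every $s$, the spaces $W_s(t')$ form a holomorphic subbundle over $\Delta_J$.
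\end{lem}

\begin{proof}
{\it Step 1: Semi-continuity.}
Fix $t'_0\in\Delta_J$.
On a component of $Z^J_\alpha$, the map to $\Delta_J$ is a submersion at a dense set of points of each fiber.
Hence $W_s(t'_0)$ is the intersection of the kernels of $\Phi$ at finitely many such points.
Choose local holomorphic sections $x_\nu(t')$ through these points, inside the respective components.
Then
\begin{equation}\label{kernel}
W_s(t')\subset\ker\sum_\nu\Phi(x_\nu(t')),
\end{equation}
with equality at $t'_0$.
Thus $\codim W_s$ is lower semi-continuous.
If it is constant near $t'_0$, then \eqref{kernel} is an equality near $t'_0$, and $W_s$ is a $C^\infty$ subbundle there.

\smallskip
{\it Step 2: Constancy of the rank.}
Consider the function
$$
u(t')=-\lambda\cdot\beta(t')=-\int_0^\infty\codim W_s(t')\,ds .
$$
It is upper semi-continuous and takes finitely many values.
Hence $u\le u(t'_0)$ on a small ball $V$ centered at $t'_0$.
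For $R\ge2$, the functions
$$
u_R(t')=-\frac{\log\det H(t_J(R),t')}{\log R}
$$
are psh and uniformly bounded above.
By \ref{leading}\,(2), they converge to $u$ on $\Delta_J^\circ$, hence almost everywhere.
Applying \eqref{growth} to an adapted basis at $t'_0$, we find points $t'_R\to t'_0$ with
$$
\liminf_{R\to\infty}u_R(t'_R)\ge u(t'_0)-rkn\ep .
$$
We apply the sub-mean value inequality at $t'_R$ and Fatou's lemma, and then let $\ep\to0$.
This shows that $u(t'_0)$ is at most the mean of $u$ on $V$.
So the open set $V\cap\{u<u(t'_0)\}$ has measure zero, and is empty.
By Step 1, every $\codim W_s$ is locally constant.
Thus the $W_s$ are $C^\infty$ subbundles, and the $\beta_i$ do not depend on $t'$.

\smallskip
{\it Step 3: Holomorphy.}
By continuity, it is enough to work on $\Delta_J^\circ$.
Let $z$ be a coordinate on a small disc in $\Delta^\circ_J$, and choose a $C^\infty$ adapted frame $e_i(z)$.
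In this frame, the convergence in \ref{leading}\,(2) is locally uniform.
Suppose that $W_s$ has rank $d>0$, and put $e=e_1\wedge\cdots\wedge e_d$.

Let $\eta(z)$ be a holomorphic section of $\bigwedge^d(\BC^r)^*$.
For the metric induced by $H(t_J(R),z)$, we have
$$
L^{\beta_1+\cdots+\beta_d}|\eta|^2\longrightarrow b(z)\,|\langle\eta(z),e(z)\rangle|^2
$$
locally uniformly, where $b$ is positive and continuous.
By (b), the functions on the left have subharmonic logarithms.
This property passes to locally uniform limits that are not identically zero.

Suppose that $\rd e/\rd\ol z$ is not proportional to $e$ at $z=0$.
Then we can choose $\eta(0)$ and $\eta'(0)$ so that $\langle\eta,e\rangle=z+\ol z+O(|z|^2)$.
Replace $z$ with $\delta z$, divide by $\delta^2$, and let $\delta\to0$.
We conclude that $\log|z+\ol z|$ is subharmonic, which is false.
Hence the line spanned by $e$ varies holomorphically, and so does $W_s$.
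\end{proof}

\begin{proof}[Proof of \ref{criterion}]
We shrink $\Delta$ finitely many times in the proof, and assume $L_j>1$.
By the {\it derivatives} of a function, we mean those of order at most two by the fields $\xi_j,\ol\xi_j$, including order zero.
For an invertible matrix-valued function $G$, let $N(G)$ be the pointwise sum of the norms of the matrices $G^{-1}\xi_jG$ and of their first derivatives by these fields.
The brackets of the fields $\xi_j,\ol\xi_j$ are linear combinations of them with constant coefficients.
So, for the first assertion, it suffices to bound $N(H)$.

\smallskip
{\it Step 1: Sectors.}
For $J\subset I$ and $\lambda$ as above, put
\begin{align*}
U_J&=\{t\in\Delta\sm B\mid L_j\ge L_l \text{ for all } j\in J,\ l\in I\sm J\},\\
S_{J,\lambda}&=\{t\in U_J\mid L^\alpha\le L^\gamma \text{ for all } \alpha,\gamma\in\{0,\ldots,n\}^J \text{ with } \lambda\cdot\alpha\le\lambda\cdot\gamma\}.
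\end{align*}
A point of $U_J$ lies in $S_{J,\lambda}$ if $\lambda$ is close enough to $(\log L_j)_{j\in J}$.
There are only finitely many distinct sets $S_{J,\lambda}$, and we choose one $\lambda$ for each.

By \ref{subbundle}, there is an adapted holomorphic frame on $\Delta_J$ near $0$.
Let $F(t')$ be its matrix, and write
\begin{equation}\label{DA}
G:=F^*(\rho_JH)F=DA .
\end{equation}
Since $F$ is holomorphic and invertible, $1+N(G)$ and $1+N(\rho_JH)$ are comparable.
By \ref{leading}\,(1), every entry in the $i$-th row of $A$ has the form
\begin{equation}\label{entries}
\sum_{\lambda\cdot\alpha\le\lambda\cdot\beta_i}L^{\alpha-\beta_i}A_\alpha(t'),\qquad A_\alpha\in\CA .
\end{equation}
As $\xi_jL_j=\ol\xi_jL_j=-L_j$, the factors $L^{\alpha-\beta_i}$ have bounded derivatives on $S_{J,\lambda}$.

In the next two steps, we prove the following assertions by induction on $|J|$.
\begin{itemize}
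\item[$(1_J)$] On $U_J$, we have $\det\rho_JH=(1+o(1))\det H$ as $t\to0$.
\item[$(2_J)$] On each $S_{J,\lambda}$, the function $\det A$ is bounded below by a positive constant.
\end{itemize}
For $J=\emptyset$, they follow from (a).

\smallskip
{\it Step 2: $(1_J)$ implies $(2_J)$.}
Fix a small $\delta>0$, and let $\Gamma\subset\Delta^\circ_J$ be the torus on which all coordinates of $t'$ have modulus $\delta$.
For $t'\in\Gamma$, let $Q_{t'}$ be the polynomial $\det\rho_JH$ in $L=(L_j)_{j\in J}$.
If $0<|t_j|\le\delta$ for $j\in J$, then $(t_J,t')\in U_J$.
So $Q_{t'}(L)$ is comparable to $\det H(t_J,t')$ by $(1_J)$.

Suppose now that $|t_j|\le\delta^2$ for $j\in J$.
The maximum principle for $-\log\det H$, applied on polydiscs in the variables $t_J$, gives
$$
0<Q_{t'}(\wt L)\le C\,Q_{t'}(L)\qquad\text{whenever } L_j/2\le\wt L_j\le L_j \text{ for all } j\in J.
$$
On polynomials of bounded degree, the supremum over $[1/2,1]^J$ is a norm.
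Hence every term of $Q_{t'}(L)$ is bounded in modulus by a constant multiple of $Q_{t'}(L)$.
By \ref{leading}\,(2), the coefficient of $L^\beta$ is a positive continuous function on $\Gamma$.
We obtain
$$
\det H(t_J,t')\ge c'L^\beta\qquad (t'\in\Gamma)
$$
for some $c'>0$.
The maximum principle in the variables $t'$ extends this inequality to the polydisc with distinguished boundary $\Gamma$.
Together with $(1_J)$ and \eqref{DA}, it gives $(2_J)$.

\smallskip
{\it Step 3: Removing one variable.}
Assume $(1_J)$ and $(2_J)$.
Let $l\in I\sm J$, and put $J'=J\cup\{l\}$.
We work on $S_{J,\lambda}\cap U_{J'}$.
There, $L_l$ is the largest of the logarithms that occur in the functions $A_\alpha$ of \eqref{entries}.
Hence the derivatives of $A$ are $O(L_l^C)$.
By $(2_J)$ and Cramer's rule, so are those of $A^{-1}$, with a larger $C$.
The derivatives of $\rho_lA_\alpha-A_\alpha$ are $O(|t_l|L_l^C)$.
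Consequently,
\begin{equation}\label{step}
\rho_lG=G(1+\Psi),\qquad \Psi=A^{-1}(D^{-1}\rho_lG-A),
\end{equation}
and the derivatives of $\Psi$ are $O(|t_l|^{1/2})$.

We have $\rho_lG=(\rho_lF)^*(\rho_{J'}H)(\rho_lF)$, where $\rho_lF=F+O(|t_l|)$ is holomorphic.
Taking determinants in \eqref{step}, we get $\det\rho_{J'}H=(1+o(1))\det\rho_JH$ on our set.
Every point of $U_{J'}$ lies in such a set: choose $l\in J'$ with $L_l$ minimal, and put $J=J'\sm\{l\}$.
This proves $(1_{J'})$ and completes the induction.

Equation \eqref{step} also gives
$$
(\rho_lG)^{-1}\xi_j(\rho_lG)=(1+\Psi)^{-1}(G^{-1}\xi_jG)(1+\Psi)+(1+\Psi)^{-1}\xi_j\Psi .
$$
It follows that
\begin{equation}\label{descend}
N(\rho_JH)\le C\big(1+N(\rho_{J'}H)\big)\qquad\text{on } U_J\cap U_{J'} .
\end{equation}

\smallskip
{\it Step 4: Conclusion.}
For $J=I$, the functions $A_\alpha$ contain no logarithms.
Hence $A$ and $A^{-1}$ have bounded derivatives on $S_{I,\lambda}$.
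In the formula
$$
G^{-1}\xi_jG=A^{-1}(D^{-1}\xi_jD)A+A^{-1}\xi_jA,
$$
the matrix $D^{-1}\xi_jD$ is constant.
So $N(\rho_IH)$ is bounded on $U_I=\Delta\sm B$.

Given $t\in\Delta\sm B$, arrange the $L_j$ in decreasing order.
This defines a chain $\emptyset=J_0\subset J_1\subset\cdots\subset J_k=I$ such that $t$ lies in every $U_{J_i}$.
Applying \eqref{descend} along the chain, we see that $N(H)$ is bounded.

Finally, let $P$ be the value of the polynomial $\det\rho_IH$ at $t'=0$.
By \eqref{entries} and $(2_I)$, we have $\det\rho_IH=(1+O(|t'|))P$.
The second assertion now follows from $(1_I)$.
\end{proof}

\section{Goodness of the $L^2$-metrics}

It remains to check that the metric \eqref{Hdef} fits into \ref{setting}.

\begin{proof}[Proof of \ref{mt}]
We work over an admissible chart, with the model $X$ and the notation of \S 2.
Let $\omega'$ be a K\"ahler form on this model.
By \ref{change}, it suffices to prove goodness and (iii) for the matrix $H$ of $H_{\omega'}$.
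Conditions (a) and (b) of \ref{setting} hold by \ref{lower}, \ref{known}\,(2) and \ref{change}.

Let $U/G\subset X$ be a neighborhood as in \ref{ft}, with monomial map $p:U\to\Delta$.
The sheaf $\Omega^1_{U/\Delta}(\log)$ of relative logarithmic forms is locally free, and its determinant is generated by $dx/dt$.
The fibers of $f$ are reduced, and $f$ is smooth outside $f^{-1}(B)$.
So $f$ is smooth outside a set of codimension at least two.
By Hartogs' theorem, the pull-backs of the forms $v_i$ in \eqref{vi} extend to holomorphic sections of $\Omega^{n-q}_{U/\Delta}(\log)\ot M$ on $U$.
The pull-backs of $\omega'$ and $h$ to $U$ are smooth.
Therefore, on the fibers of $p$, the matrix of integrands in \eqref{Hdef} equals $\Phi\,|dx/dt|^2$, where $\Phi$ is smooth on $U$.
The matrix $\Phi$ is positive semi-definite over $\Delta\sm B$, hence everywhere.

Cover the central fiber by finitely many such neighborhoods.
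Multiply each $\Phi$ by $1/|G|$ and by a member of a smooth partition of unity near that fiber.
After shrinking $\Delta$, we find that $H$ has the form required in \ref{setting}.
The growth bounds for $H$ and $H^{-1}$ follow from \ref{expansion} and (a).
Now \ref{criterion} gives goodness and (iii).

The endomorphism $\Theta_g(\xi,\ol\xi)$ is semi-positive, so it is bounded by its trace.
The trace has Poincar\'e growth, which proves (i).

For (ii), we recall Mumford's argument.
A form $\eta$ of Poincar\'e growth is locally integrable, and if $d\eta$ also has Poincar\'e growth, then $d[\eta]=[d\eta]$ as currents \cite[Propositions 1.1 and 1.2]{Mu}.
We apply this to the Chern--Weil transgression form between $g$ and a smooth metric on $E^q$.
Locally, this form and its differential are polynomials in the entries of $\theta$, the entries of $d\theta$, and smooth forms.
They therefore have Poincar\'e growth, and (ii) follows.
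\end{proof}

\begin{proof}[Proof of \ref{alt}]
By weakly semi-stable reduction \cite{AK}, there are an alteration $\nu:Y'\to Y$ and a projective modification $X'$ of the main component of $X\times_YY'$ such that $f':X'\to Y'$ is weakly semi-stable, with strict toroidal structures.
Let $B'$ be its boundary divisor, and let $g'$ be the $L^2$-metric on $R^qf'_*(K_{X'/Y'}\ot M)$ for some K\"ahler form on $X'$.
It is good by \ref{mt}.

Over a dense Zariski open set $V\subset Y'\sm B'$, the map $X'_y\to X_{\nu(y)}$ is a birational morphism of manifolds, and pull-back identifies the two direct images.
Holomorphic $M$-valued forms on $X'_y$ descend to $X_{\nu(y)}$ by Hartogs' theorem.
Hence the proof of \ref{change} applies to the pull-back of the K\"ahler form of $X$.
It gives $\nu^*g=g'(T^{-1}\cdot,\cdot)$ on $V$, where $T$ is a positive parallel endomorphism.
Being bounded and holomorphic, $T$ extends to $Y'\sm B'$, and the extension is again positive and parallel.
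Thus $\nu^*g$ extends to a metric which is equivalent to $g'$ and has the same connection.
\end{proof}

We now show that flatness and mild singularities of the fibers cannot replace the toroidal hypothesis.

\begin{ex}\label{example}
Let $(z_0:z_1)$ and $(t_1,t_2)$ be coordinates on $\BP^1\times\BC^2$.
In the bundle of lines in $\CO(1)\oplus\CO\oplus\CO$ over this space, consider the hypersurface
$$
X=\{x_0x_1=(t_1z_0+t_2z_1)x_2^2\}.
$$
It is smooth, and $f:X\to\BC^2$ is flat, projective, and smooth over $\BC^2\sm\{0\}$.
The fiber $X_0$ consists of two smooth surfaces meeting transversally.
The group $SU(2)$ acts on the whole family.

Let $M$ be a high power of a line bundle with an invariant positively curved metric.
Near $0$, the sheaf $E=f_*(K_{X/\BC^2}\ot M)$ is locally free, commutes with base change, and generates $K_{X/\BC^2}\ot M$.
Since $X_0$ is reduced, the $L^2$-metric $g$ is bounded below.
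A section that does not vanish identically on the double curve of $X_0$ is not square integrable on $X_0$.
By Fatou's lemma, $\det g\to\infty$ as $t\to0$.

In an invariant frame of $\det E$, we can write $-\log\det g=\chi(s)$ with $s=\log|t|^2$.
Then $\chi(s)\to-\infty$ as $s\to-\infty$.
On a unit vector orthogonal to $t$, the curvature of $\det g$ equals $\chi'(s)/|t|^2$.
Suppose that it has Poincar\'e growth along some normal crossing divisor through $0$.
On a line through $0$ that is not tangent to the divisor, we get $|\chi'(s)|\le C/s^2$.
This would make $\chi$ bounded, a contradiction.
\end{ex}

\section{Around analytic torsion}

Let $f:X\to Y$ be as in \ref{torsion}.
Since $X$ is smooth, $f$ is locally a monomial map.
Let $\mathcal F$ be any Hermitian holomorphic vector bundle on $X$.
For $t\notin B$, let $\zeta_q$ be the spectral zeta function of the $\rdb$-Laplacian on $\mathcal F$-valued $(0,q)$-forms on $X_t$.
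The analytic torsion and the Quillen metric on $\det Rf_*\mathcal F$ are defined by
$$
\log\tau(X_t,\mathcal F)=-\sum_q(-1)^qq\,\zeta_q'(0),\qquad
\|\cdot\|_Q^2=\tau(X_t,\mathcal F)\,\|\cdot\|^2_{L^2}.
$$
We use three known results.

\begin{itemize}
\item[(A)]
The first Chern form of the Quillen metric over $Y\sm B$ is the $(1,1)$-part of the fiber integral of $\mathrm{Td}(T_{X/Y})\,\mathrm{ch}(\mathcal F)$ \cite{BGS}.
\item[(B)]
If $Y$ is a curve and $\sigma$ is a local frame of $\det Rf_*\mathcal F$, then $\log\|\sigma\|^2_Q=a\log|t|^2+O(1)$ for some $a\in\BQ$ \cite[Theorem 1.1]{Y1}.
\item[(C)]
If $\Omega$ is a K\"ahler form on a complex space, then every compact $d$-dimensional analytic subset has a neighborhood on which $\Omega^{d+1}=\ai\rd\rdb\eta$ for a smooth real $(d,d)$-form $\eta$ \cite[Theorem 2]{Va}.
\end{itemize}

The following extension of (B) needs no positivity of $\mathcal F$.

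\begin{prop}\label{quillen}
Let $\sigma$ be a frame of $\det Rf_*\mathcal F$ on a small admissible chart $\Delta$.
Then there are $a_j\in\BQ$ such that $\log\|\sigma\|_Q^2-\sum_{j=1}^ka_j\log|t_j|^2$ extends continuously to $\Delta$.
\end{prop}

\begin{proof}
{\it Step 1: A continuous potential.}
Let $\widehat X$ be the closure of the section $\ker df$ in the Grassmann bundle of $n$-planes in $T_X$.
In a monomial chart, $\widehat X$ is the product of an affine space and of the corresponding spaces for the individual blocks.
Each of the latter is irreducible, and $t_j$ is non-constant on it.
Hence all fibers of $\widehat X\to Y$ have dimension $n$.
The Hermitian bundle $T_{X/Y}$ extends to $\widehat X$ as the tautological subbundle.

The part of bidegree $(n+1,n+1)$ of the integrand in (A) is a polynomial in the Segre forms of this subbundle and of $\mathcal F$.
Segre forms are fiber integrals of powers of the first Chern form of $\CO(1)$ on the projectivized bundle (see \cite{Di}).
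Thus the form in (A) is a linear combination of fiber integrals of products of $d+1$ first Chern forms.
Each integral is taken along a map $\BP\to Y$, where $\BP$ is a fiber product of projective bundles over $\widehat X$, and $d$ is the dimension of the fibers of $\BP\to Y$.
By polarization, such a product is a linear combination of powers $\Omega^{d+1}$ of K\"ahler forms on $\BP$.

Apply (C) to the central fiber of $\BP\to Y$.
The fiber integral of $\eta$ extends continuously across $B$, because $\BP\to Y$ is equi-dimensional \cite{Ki}.
So there is a continuous function $\varphi$ on $\Delta$ such that $\log\|\sigma\|_Q^2-\varphi$ is pluriharmonic on $\Delta\sm B$.
We can therefore write
$$
\log\|\sigma\|^2_Q=\varphi+\sum_{j=1}^ka_j\log|t_j|^2+\mathrm{Re}\,\psi,
$$
with $a_j\in\BR$ and with $\psi$ holomorphic on $\Delta\sm B$.

\smallskip
{\it Step 2: Restriction to curves.}
Fix $j\le k$.
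Take a general complete intersection curve $C\subset Y$ that meets $\{t_j=0\}\subset\Delta$ transversally at a smooth point $y$ of $B$.
By Bertini's theorem, $f^{-1}(C)$ is smooth.
Since $f$ is flat, the determinant of cohomology commutes with restriction to $C$.
By (B), $\mathrm{Re}\,\psi|_C$ grows at most logarithmically at $y$.
Hence $\psi|_C$ has a removable singularity at $y$, and $a_j$ is the rational number in (B).

The same holds for all nearby curves, and we can choose among them a holomorphic family that foliates a neighborhood of $y$.
Laurent expansion along the leaves shows that $\psi$ is holomorphic near $y$.
By the identity theorem, the Laurent series of $\psi$ on $\Delta\sm B$ has no negative powers of $t_j$.
As $j$ was arbitrary, $\psi$ is holomorphic on $\Delta$.
\end{proof}

\begin{proof}[Proof of \ref{torsion}]
Take $\mathcal F=M^*$.
Relative duality identifies $R^{n-q}f_*M^*$ with $(E^q)^*$, and this is an isometry for the $L^2$-metrics up to a constant factor.
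Frames of the bundles $E^q$ thus determine a frame $\sigma$ of $\det Rf_*M^*$.
Writing $g_q$ for the matrix of the $L^2$-metric on $E^q$, we have
$$
\log\tau(X_t,M^*)=\log\|\sigma\|_Q^2+\sum_{q=0}^n(-1)^{n-q}\log\det g_q+\text{const}.
$$
The theorem follows from \ref{quillen} and \ref{mt}\,(iii).
\end{proof}

\begin{thebibliography}{RRV}

\bibitem[AK]{AK}
D.~Abramovich and K.~Karu, Weak semistable reduction in characteristic 0, Invent. Math. {\bf 139} (2000), 241--273.

\bibitem[Ba]{Ba}
D.~Barlet, D\'eveloppement asymptotique des fonctions obtenues par int\'egration sur les fibres, Invent. Math. {\bf 68} (1982), 129--174.

\bibitem[Be]{Be}
B.~Berndtsson, Curvature of vector bundles associated to holomorphic fibrations, Ann. of Math. {\bf 169} (2009), 531--560.

\bibitem[BB]{BB}
J.-M.~Bismut and J.-B.~Bost, Fibr\'es d\'eterminants, m\'etriques de Quillen et d\'eg\'en\'erescence des courbes, Acta Math. {\bf 165} (1990), 1--103.

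\bibitem[BGS]{BGS}
J.-M.~Bismut, H.~Gillet and C.~Soul\'e, Analytic torsion and holomorphic determinant bundles I, II, III, Comm. Math. Phys. {\bf 115} (1988), 49--78, 79--126, 301--351.

\bibitem[CKS]{CKS}
E.~Cattani, A.~Kaplan and W.~Schmid, Degeneration of Hodge structures, Ann. of Math. {\bf 123} (1986), 457--535.

\bibitem[Di]{Di}
S.~Diverio, Segre forms and Kobayashi--L\"ubke inequality, Math. Z. {\bf 283} (2016), 1033--1047.

\bibitem[FT]{FT}
O.~Fujino and S.~Takayama, Metric nefness of direct image sheaves under weakly semi-stable K\"ahler morphisms, arXiv preprint, November 2026.

\bibitem[Ki]{Ki}
J.~R.~King, The currents defined by analytic varieties, Acta Math. {\bf 127} (1971), 185--220.

\bibitem[Ko]{Ko}
J.~Koll\'ar, Subadditivity of the Kodaira dimension: fibers of general type, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. {\bf 10} (1987), 361--398.

\bibitem[MT1]{MT1}
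Ch.~Mourougane and S.~Takayama, Hodge metrics and the curvature of higher direct images, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 41} (2008), 905--924.

\bibitem[MT2]{MT2}
Ch.~Mourougane and S.~Takayama, Extension of twisted Hodge metrics for K\"ahler morphisms, J. Differential Geom. {\bf 83} (2009), 131--161.

\bibitem[Mu]{Mu}
D.~Mumford, Hirzebruch's proportionality theorem in the non-compact case, Invent. Math. {\bf 42} (1977), 239--272.

\bibitem[RRV]{RRV}
J.-P.~Ramis, G.~Ruget and J.-L.~Verdier, Dualit\'e relative en g\'eom\'etrie analytique complexe, Invent. Math. {\bf 13} (1971), 261--283.

\bibitem[Ty]{Ty}
S.~Takayama, Asymptotic expansions of fiber integrals over higher-dimensional bases, J. Reine Angew. Math. {\bf 773} (2021), 67--128.

\bibitem[Tk]{Tk}
K.~Takegoshi, Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms, Math. Ann. {\bf 303} (1995), 389--416.

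\bibitem[Va]{Va}
J.~Varouchas, K\"ahler spaces and proper open morphisms, Math. Ann. {\bf 283} (1989), 13--52.

\bibitem[Y1]{Y1}
K.-I.~Yoshikawa, On the singularity of Quillen metrics, Math. Ann. {\bf 337} (2007), 61--89.

\bibitem[Y2]{Y2}
K.-I.~Yoshikawa, On the boundary behavior of the curvature of $L^2$-metrics, arXiv preprint, 2010.

\bibitem[Y3]{Y3}
K.-I.~Yoshikawa, Singularities and analytic torsion, arXiv preprint, 2010.

\end{thebibliography}

\end{document}
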